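# A short proof of Hui's theorem on singular self-similar profiles of the fast diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the existence, uniqueness and two-sided bounds for the radial solution of $\Delta g^m+\alpha g+\beta x\cdot\nabla g=0$ that blows up like $|x|^{-\alpha/\beta}$ at the origin. Existence follows from an explicit trapping region for a planar quadratic system, and uniqueness from one energy inequality. The proof covers the whole parameter range, including the endpoint, and improves Hui's exponential upper bound to an algebraic one. We also give short proofs of his accompanying results on expansions at infinity and on extinction.

## 1. Introduction

Throughout, $n\ge3$, $0<m<\frac{n-2}{n}$, $\rho_1>0$, $\beta>0$ and

$$\alpha=\frac{2\beta+\rho_1}{1-m},\qquad \beta_1=\frac{\rho_1}{n-2-nm},\qquad k=\frac\alpha\beta,\qquad \delta=\frac{\rho_1}\beta .$$

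From these definitions,

$$(1-m)k=2+\delta,\qquad \beta\ge m\beta_1\iff mk\le n-2,\qquad \beta>\beta_1\iff k<n. \tag{1}$$

We study radial solutions of

$$\Delta g^m+\alpha g+\beta x\cdot\nabla g=0,\qquad g>0, \tag{2}$$

and write $r=|x|$. For $\rho_1=1$ these are the profiles of the self-similar solutions $(T-t)^\alpha g((T-t)^\beta x)$ of $u_t=\Delta u^m$.

**Theorem 1.** *Let $\beta\ge m\beta_1$, $\lambda>0$ and $\eta=\lambda^{-\delta/(1-m)}$. There is exactly one radial $C^2$ solution $g_\lambda$ of (2) in $\mathbb R^n\setminus\{0\}$ with*

$$\lim_{r\to0}r^kg_\lambda(r)=\eta. \tag{3}$$

*It is smooth and nonincreasing in $r$. With $\Lambda=mnk/\rho_1$, it satisfies, for all $r>0$,*

$$\eta\le r^kg_\lambda(r)\le\eta\big(1+(1-m)\Lambda(\lambda r)^\delta\big)^{\frac1{1-m}}\le\eta\exp\big(\Lambda(\lambda r)^\delta\big). \tag{4}$$

This contains the main theorem of Hui [4, Theorem 1.1], with the explicit value $C_0=mnk/\beta$ for the constant there.

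### Previous proofs

Daskalopoulos, King and Sesum [1] treated the case $m=\frac{n-2}{n+2}$, $\beta>\beta_1$. For general $m$ there are the following proofs.

- Hui [4] proved existence, monotonicity and the outer bounds in (4) for $\beta\ge m\beta_1$. He used approximate solutions, two integrating-factor estimates, Schauder estimates and a diagonal argument. He proved uniqueness for $\beta\ge\beta_1$, using a mass identity, a non-crossing lemma and scaling.
- Hui and Sunghoon Kim [6] extended uniqueness to the remaining range, using an asymptotic expansion at the origin and an integral comparison.
- Hui [5] gave the most recent simplification known to me. It uses a contraction on a weighted space of pairs of functions, then a continuation argument, then a further step to remove a decay assumption from the uniqueness statement. It excludes the endpoint $\beta=m\beta_1$.

### What is new

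The main contribution is the proof in Section 2. It uses only calculus and the basic theorems on initial value problems for ordinary differential equations. Two observations replace the estimates listed above.

1. In suitable variables $(X,z)$, the inequalities $0\le z\le k$ and $Xz\le nk$ are preserved by the flow. They give global existence, monotonicity and both bounds at once. They also give the algebraic bound in (4).
2. After multiplication by $r^k$, the equation can be integrated once. For the difference of two solutions this gives a linear oscillator whose damping tends to $+\infty$ at the origin. Uniqueness follows from (3) alone, with no derivative estimate and no sign condition on $n\beta-\alpha$.

Phase-plane reductions of (2) are classical; see [11]. The variable $z$, its Riccati equation, and the idea of starting solutions ever closer to the origin are in [4].

Sections 3 and 4 are not needed for Theorem 1. They reprove Theorems 1.3, 1.4, 1.6 and 1.7 of [4]. No result of [4]–[7] is used in any proof below.

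## 2. Proof of Theorem 1

Put $s=\log r$. Primes always denote $d/ds$. For radial functions, (2) reads

$$(g^m)''+(n-2)(g^m)'+\beta e^{2s}(g'+kg)=0. \tag{5}$$

### Existence

Let $d=n-2-mk$, so that $d\ge0$ by (1). Set

$$X=\frac\beta m\,r^2g^{1-m},\qquad z=k+\frac{g'}g .$$

Differentiating $X$, and dividing (5) by $mg^m$, gives

$$X'=\big((1-m)z-\delta\big)X,\qquad z'=(k-z)(d+mz)-Xz. \tag{6}$$

Conversely, a solution of (6) with $X>0$ defines a smooth positive solution $g$ of (5), through the formula for $X$, and $g'/g=z-k$.

Let $a=\frac\beta m\lambda^{-\delta}$ and $M=(1-m)nk/\delta$. Define the nonempty compact sets

$$K_s=\big\{(X,z):\ 0\le z\le k,\quad Xz\le nk,\quad a\le e^{\delta s}X\le a+Me^{\delta s}\big\}.$$

**Claim.** *A solution of (6) that lies in $K_{s_0}$ at time $s_0$ exists and lies in $K_s$ at every time $s\ge s_0$.*

The first equation keeps $X$ positive. We check the defining inequalities in order.

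- The second equation has the form $z'=kd+f(s)z$ with $kd\ge0$, so $z\ge0$ persists.
- At $z=k$ we have $z'=-kX<0$, so $z\le k$ persists.
- For $0\le z\le k$ we have $d+mz\le n-2<n$ and $(1-m)z-\delta\le2<n$. Hence
$$(Xz)'=X\big[(k-z)(d+mz)+z\big((1-m)z-\delta\big)-Xz\big]<X\,[nk-Xz],$$
so $Xz\le nk$ persists.
- Therefore $(e^{\delta s}X)'=(1-m)e^{\delta s}Xz$ lies between $0$ and $(Me^{\delta s})'$, so the last two inequalities persist.

These bounds exclude blow-up in finite time, which proves the claim.

For $j\in\mathbb N$, let $S_j$ be the set of positions at time $0$ of the solutions that start in $K_{-j}$ at time $-j$. These sets are nonempty and compact, and $S_{j+1}\subset S_j$ by the claim. So they have a common point. The solution through that point at time $0$ is defined on $\mathbb R$ and lies in $K_s$ for every $s$.

For the corresponding $g$, the inequality $z\le k$ says that $g'\le0$. Since $e^{\delta s}X=\frac\beta m(r^kg)^{1-m}$, the last two inequalities in $K_s$ say that

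$$\lambda^{-\delta}\le(r^kg)^{1-m}\le\lambda^{-\delta}+(1-m)\Lambda r^\delta .$$

This gives (4), and hence (3).

### Uniqueness

For a solution $g$ of (5), put $w=r^kg$ and $U=r^{k-2}g^m=e^{\delta s}w^m$. Multiplying (5) by $r^{k-2}$ gives

$$U''+AU'-\kappa U+\beta w'=0,\qquad A=n+2-2k,\quad \kappa=(k-2)(n-k). \tag{7}$$

Let $g_1,g_2$ be two solutions satisfying (3). As $s\to-\infty$ we have $w_i\to\eta$ and $U_i=O(e^{\delta s})$. So

$$W(s)=\int_{-\infty}^s(U_1-U_2)$$

is well defined, and $W,W'=O(e^{\delta s})$. By (7), the quantity

$$W''+AW'-\kappa W+\beta(w_1-w_2)$$

is constant. Its last three terms tend to $0$ at $-\infty$, so $W''$ tends to this constant. Since $W'$ is bounded there, the constant is $0$.

By the mean value theorem, $\beta(w_1-w_2)=c(s)W'$, where $c(s)=\frac\beta m\xi(s)^{1-m}e^{-\delta s}$ and $\xi(s)$ lies between $w_1(s)$ and $w_2(s)$. Thus

$$W''+(A+c(s))W'-\kappa W=0,\qquad c(s)\to+\infty\quad\text{as }s\to-\infty .$$

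On some half-line $(-\infty,s_0]$, the energy $E=W^2+W'^2$ therefore satisfies

$$E'=2(1+\kappa)WW'-2(A+c)W'^2\le\delta W^2+\Big(\frac{(1+\kappa)^2}{\delta}-2A-2c\Big)W'^2\le\delta E .$$

So $e^{-\delta s}E$ is nonnegative and nonincreasing there. It tends to $0$ at $-\infty$, because $E=O(e^{2\delta s})$. Hence $E=0$ and $g_1=g_2$ for $s\le s_0$. Uniqueness for the initial value problem for (5) gives $g_1\equiv g_2$. ∎

## 3. Expansions at infinity

Let $v_\lambda$ denote the smooth radial solution of (2) in $\mathbb R^n$ with $v_\lambda(0)=\lambda$, constructed by Hsu [3]. Put

$$\mu=\frac2{1-m},\qquad \theta=k-\mu=\frac{\delta}{1-m},\qquad C_*=\frac{2m(n-\mu)}{\rho_1},\qquad b=\beta C_*,$$

and $\mathcal C(r)=(C_*/r^2)^{1/(1-m)}$. In this notation the characteristic equation of [4] is

$$\gamma^2-\Big(n+2-2\mu+\frac bm\Big)\gamma+2(n-\mu)=0. \tag{8}$$

**Theorem 2.** *Let $\beta>\beta_1$ and $\lambda>0$. The roots of (8) satisfy $0<\gamma_1<\theta<\gamma_2$. There are $B_1,B_2>0$ such that, as $r\to\infty$,*

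$$v_\lambda=\mathcal C\,\big(1-B_1r^{-\gamma_1}+o(r^{-\gamma_1})\big),\qquad g_\lambda=\mathcal C\,\big(1+B_2r^{-\gamma_1}+o(r^{-\gamma_1})\big).$$

Theorems 1.3 and 1.4 of [4] give this for $\beta$ above some $\beta_2\ge\beta_1$. The full range $\beta>\beta_1$ is covered in [1] when $m=\frac{n-2}{n+2}$, and in [7] for $v_\lambda$. Unlike the proofs in [4] and [7], ours does not need the first-order asymptotics as an input.

*Proof.* **Step 1: a cooperative system.** Let $v$ be $v_\lambda$ or $g_\lambda$, and put $q=(v/\mathcal C)^m$. Then $U=C_*^{m/(1-m)}e^{\theta s}q$ and $w=C_*^{1/(1-m)}e^{\theta s}q^{1/m}$, so (7) becomes

$$\Big(\frac d{ds}+\theta\Big)\big[q'+(\theta+A)q+bq^{1/m}\big]=\kappa q. \tag{9}$$

Put $L=\theta+A+b$. Since

$$\theta^2+A\theta-\kappa=(2-\mu)(n-\mu)=-b\theta,$$

we have $L\theta=\kappa$. As $2<k<n$, it follows that $L>0$. Write the bracket in (9) as $LH$. Then

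$$q'=L(H-q)-b(q^{1/m}-q),\qquad H'=\theta(q-H). \tag{10}$$

Explicitly, $LH=q\,(n-k+mv'/v+bq^{1/m-1})$.

**Step 2: an invariant square.** Let $s\to-\infty$. For $v_\lambda$ we have $q\to0^+$ and $v'/v\to0$, so $H\to0^+$. For $g_\lambda$ we have $q\to\infty$ and $v'/v=z-k\ge-k$, so $H\to\infty$. Thus at some time $(q,H)\in J\times J$, where $J=(\varepsilon,1)$ in the first case and $J=(1,1/\varepsilon)$ in the second, for a small $\varepsilon>0$.

The solution never reaches the boundary of this square afterwards. It cannot reach the equilibrium $(1,1)$ in finite time. At any other boundary point with $q\in\partial J$, the derivative $q'$ points strictly into $J$. At a boundary point with $q\in J$ and $H\in\partial J$, the same holds for $H'$.

Hence, from that time on, $p=q-1$ and $h=H-1$ are both negative for $v_\lambda$ and both positive for $g_\lambda$. They satisfy

$$p'=L(h-p)-F(q)p,\qquad h'=\theta(p-h),\qquad F(q)=b\,\frac{q^{1/m}-q}{q-1}.$$

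The function $F$ is smooth and positive on $\overline J$, with $F(1)=b(1-m)/m$. So for some $\nu>0$,

$$(\theta p^2+Lh^2)'=-2L\theta(p-h)^2-2\theta F(q)p^2\le-2\nu(\theta p^2+Lh^2).$$

It follows that $p$, and with it $F(q)-F(1)$, is $O(e^{-\nu s})$ as $s\to\infty$.

**Step 3: diagonalisation.** Equation (8) can be written as

$$\gamma^2-(L+F(1)+\theta)\gamma+\theta F(1)=0 .$$

Its left side is positive at $0$ and equals $-L\theta<0$ at $\theta$. Hence $0<\gamma_1<\theta<\gamma_2$. The functions $y_i=(\theta-\gamma_i)p+Lh$ satisfy

$$y_i'=-\gamma_iy_i-(\theta-\gamma_i)\big(F(q)-F(1)\big)p .$$

Since $p$ and $h$ have the same sign, $0<(\theta-\gamma_1)|p|\le|y_1|$. Thus $y_1'/y_1=-\gamma_1+O(e^{-\nu s})$, and $e^{\gamma_1s}y_1$ has a finite nonzero limit with the sign of $p$.

Then $y_2'+\gamma_2y_2=o(e^{-\gamma_1s})$, and integration gives $y_2=o(e^{-\gamma_1s})$. The theorem follows from $p=(y_1-y_2)/(\gamma_2-\gamma_1)$ and $v=\mathcal C\,(1+p)^{1/m}$. ∎

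## 4. Behaviour near the extinction time

Let $\rho_1=1$, $\beta>\beta_1$ and $T>0$. Let $\Omega$ be $\mathbb R^n$ or $\mathbb R^n\setminus\{0\}$. As in [4], a *solution with initial value $u_0$* is a smooth positive solution of $u_t=\Delta u^m$ in $\Omega\times(0,T)$ with $u(t)\to u_0$ in $L^1_{\rm loc}(\Omega)$ as $t\to0$. Put

$$\psi_\lambda=(T-t)^\alpha v_\lambda\big((T-t)^\beta x\big),\qquad V_\lambda=(T-t)^\alpha g_\lambda\big((T-t)^\beta x\big),$$

$$\tilde u(x,\tau)=(T-t)^{-\alpha}u\big((T-t)^{-\beta}x,t\big),\qquad\tau=-\log(T-t).$$

**Theorem 3** (cf. [4, Theorems 1.6 and 1.7]). *Let $u$ be a solution with initial value $u_0$, and let $\lambda_0,\lambda_1,\lambda_2>0$. Assume one of the following.*

*(a) $\Omega=\mathbb R^n$ and $0\le u_0\le\psi_{\lambda_1}(\cdot,0)$. In this case put $(\Psi,v)=(\psi_{\lambda_0},v_{\lambda_0})$.*

*(b) $\Omega=\mathbb R^n\setminus\{0\}$ and $u\le V_{\lambda_2}$. In this case put $(\Psi,v)=(V_{\lambda_0},g_{\lambda_0})$.*

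*If $u_0-\Psi(\cdot,0)\in L^1(\Omega)$, then for all $\tau>-\log T$,*

$$\|\tilde u(\cdot,\tau)-v\|_{L^1(\Omega)}\le e^{-(n\beta-\alpha)\tau}\|u_0-\Psi(\cdot,0)\|_{L^1(\Omega)}, \tag{11}$$

*and $\tilde u(\cdot,\tau)\to v$ locally uniformly in $\Omega$ as $\tau\to\infty$.*

We use two standard facts.

- **Kato's inequality** [8]: for smooth $f$, we have $\Delta f_+\ge\mathbf 1_{\{f>0\}}\Delta f$ in distributions.
- **Interior continuity** ([9]; see also [10, Appendix B]): a locally uniformly bounded family of positive smooth solutions of $u_t=\Delta u^m$ in an open cylinder is equicontinuous on compact subsets.

**Lemma.** *Let $u,\bar u$ be solutions with initial values $u_0,\bar u_0$. Put*

$$I(\ell)=\int_0^T\!\!\int_{\ell<|x|<2\ell}u^m\,dx\,dt .$$

*Suppose that $I(\ell)=o(\ell^n)$ as $\ell\to\infty$ and, if $0\notin\Omega$, that $I(\ell)=o(\ell^2)$ as $\ell\to0$. Then for $0<t<T$,*

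$$\int_\Omega(u-\bar u)_+(t)\le\int_\Omega(u_0-\bar u_0)_+ .$$

*Proof.* Kato's inequality gives $\partial_t(u-\bar u)_+\le\Delta(u^m-\bar u^m)_+$. Test this with $\phi_R\chi$, where $\phi_R=(1+|x|^2/R^2)^{-(n-2)/2}$. Here $\chi$ is a standard cutoff, equal to $1$ for $2\varepsilon\le|x|\le\ell$ and supported in $\varepsilon\le|x|\le2\ell$. If $0\in\Omega$, omit the inner cutoff and the corresponding term below.

We have $\Delta\phi_R\le0$, $0<\phi_R\le1$ and $(u^m-\bar u^m)_+\le u^m$. Therefore

$$\int(u-\bar u)_+(t)\,\phi_R\chi\le\int(u_0-\bar u_0)_++C_R\big(\varepsilon^{-2}I(\varepsilon)+\ell^{-n}I(\ell)\big).$$

Let $\varepsilon\to0$ and $\ell\to\infty$, and then let $R\to\infty$. ∎

*Proof of Theorem 3.* By Theorem 2 and (4),

$$\psi_\lambda\le C|x|^{-\mu},\qquad V_\lambda\le C\big(|x|^{-k}+|x|^{-\mu}\big)\qquad(0\le t<T).$$

Since $mk<n-2$, these functions satisfy the hypothesis of the lemma. So does $u$ in case (b).

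In case (a) we check the hypothesis by the local mass argument of Herrero and Pierre [2]. Let $\zeta$ be a standard cutoff, equal to $1$ for $|x|\le2\ell$ and supported in $|x|\le3\ell$. Put $Y(t)=\int u\,\zeta^\mu\,dx$. Since $\mu-2=m\mu$, we have $|\Delta\zeta^\mu|\le C\ell^{-2}\zeta^{m\mu}$, and Hölder's inequality gives

$$\frac{dY}{dt}\le C\ell^{(n-\mu)(1-m)}Y^m .$$

Also $Y(0)\le C\ell^{n-\mu}$, so $Y\le C\ell^{n-\mu}$ on $(0,T)$. By Hölder's inequality again, $I(\ell)\le C\ell^{n-m\mu}=o(\ell^n)$. So the lemma applies to $u$, and in particular $u\le\psi_{\lambda_1}$.

In both cases, the lemma applied to $(u,\Psi)$ and to $(\Psi,u)$ gives

$$\|u(t)-\Psi(t)\|_{L^1}\le\|u_0-\Psi(0)\|_{L^1}.$$

A change of variables turns this into (11).

Finally, for $0<\sigma<T/2$ consider

$$u_\sigma(x,t)=\sigma^{-\alpha}u(\sigma^{-\beta}x,\,T+\sigma t),\qquad -2<t<-\tfrac12 .$$

These functions solve $u_t=\Delta u^m$. They are bounded by $|t|^\alpha v_{\lambda_1}(|t|^\beta x)$ in case (a), and by $|t|^\alpha g_{\lambda_2}(|t|^\beta x)$ in case (b). Hence the functions $u_\sigma(\cdot,-1)=\tilde u(\cdot,-\log\sigma)$ are equicontinuous on compact subsets of $\Omega$. Since $n\beta>\alpha$, they converge to $v$ in $L^1$ by (11). They therefore converge locally uniformly. ∎
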